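\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cZ}{{\mathcal Z}}

\title{The topological complexity of Potts model hypersurfaces on lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast the topological complexity of the zeros of the Potts
partition function grows on the lattices $\Z^d$, $d\ge2$. For a box with $N$
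edges, the locus of complex zeros with finite nonzero couplings has Euler
characteristic of size $N^{N+o(N)}$, which is as large as B\'ezout's theorem
allows. This holds for all real $q\ne0,1$, with the possible exception of the
planar Ising model. The Euler characteristic with compact support of the real
zeros has the same growth along suitable exhaustions of the lattice, when $q$ is
a variable, when $q=3$, and when $q\ge4$ is an integer and $d\ge3$. On graphs of
bounded treewidth the growth is at most exponential. This yields a dichotomy for
minor-closed families of graphs.
\end{abstract}

\tableofcontents

\section{Introduction}

Phase transitions of the $q$-state Potts model on an infinite graph are governed
by the zeros of the multivariate Tutte polynomials $Z_G(q,t)$ of its finite
subgraphs, see \cite{Sokal}. Aluffi and Marcolli \cite{AM} proposed to follow
these zeros by means of additive invariants of the hypersurface $Z_G=0$. They
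called its real points {\em virtual phase transitions}, and posed the problem of
estimating their Euler characteristic with compact support as $G$ grows to
approximate an infinite graph. For chains of polygons and of banana graphs they
computed the classes in the Grothendieck ring and found exponential growth. Dasu
and Marcolli \cite{DM} found exponential growth for banana graphs in a magnetic
field, while Marcolli and Su \cite{MS} showed that the simple structure of these
classes is already lost for the tetrahedron. As far as we know, the growth has
not been determined on any lattice of dimension at least two, which is where
phase transitions take place.

In this paper we show that on these lattices the complexity is factorial, and
asymptotically as large as it can be. Let $\Lambda_n$ be the box
$\{1,\dots,n\}^d$ in $\Z^d$, $d\ge2$, and let $N$ be its number of edges. For
fixed $q$, B\'ezout's theorem bounds the Euler characteristics in question
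essentially by $(N+1)^N$. We prove that
\begin{equation}\label{growth}
\log|\chi|=N\log N+O(N\log\log N)
\end{equation}
in three settings. The first is that of the complex zeros for the full box
$\Lambda_n$, with all couplings finite and nonzero. The second is that of the
real zeros for the full box, after a fraction $O(1/\log N)$ of the couplings has
been fixed. Both results hold for every real $q\ne0,1$, provided
$(d,q)\ne(2,2)$ (Theorem~\ref{mainbox}). The third setting is exactly that of
\cite{AM}: real zeros, with all couplings free, for a nested family of graphs
with union $\Z^d$. Here we obtain \eqref{growth} when $q$ is a variable, when
$q=3$, and when $q\ge4$ is an integer and $d\ge3$ (Theorem~\ref{mainreal}). The
graphs are boxes with a fraction $O(1/\log N)$ of their edges removed.

We also show that the exponential growth found in \cite{AM} is an upper bound
for all graphs of bounded treewidth. Thus the invariant separates the chains and
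strips, where the ferromagnetic model has no phase transition at positive
temperature, from the lattices $\Z^d$, $d\ge2$, where it has one. In a
minor-closed family the maximal growth is either at most exponential or
$N^{N+o(N)}$ (Corollary~\ref{dichotomy}).

The proof does not compute the Grothendieck classes. We fill almost all of the
box with small blocks, whose couplings are determined up to finite ambiguity by
their boundary correlations. We use the few remaining edges to impose symmetric
equations on these correlations, with factorially many real solutions. We then
release the fixed couplings. Over $\C$ this uses Huh's theorem on critical points
\cite{Huh}. Over $\R$ it uses the operations of edge splitting and edge doubling
studied in \cite{AM}.

Several of these steps have precedents. Encoding varieties by graph polynomials
goes back to Belkale and Brosnan \cite{BB}. The simulation of edge weights, of
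circuits and of other spin systems by Potts or Ising models appears in
\cite{GJ}, \cite{AAEL}, \cite{DC}; we need an exact version with bounded
overhead, which we prove directly. The recovery of couplings from the boundary is
modelled on the inverse problem for electrical networks \cite{CM}. Our symmetric
equations extend an example of Basu and Perrucci \cite{BP}, in which a few
elementary symmetric functions force real variables to take the values $0$
and~$1$.

\section{Potts model hypersurfaces and their Euler characteristics}

\subsection{Multivariate Tutte polynomial and interactions}

For a finite graph $G$ with edge weights $t=(t_e)$, let
\[
Z_G(q,t)=\sum_{A\subseteq E(G)}q^{b_0(A)}\prod_{e\in A}t_e ,
\]
where $b_0(A)$ is the number of components of $(V(G),A)$. Unless we say that it
is a variable, $q$ is a fixed real number different from $0$ and $1$. Implied
constants may depend on $q$ and $d$.

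We use the language of spins for every $q$. An {\em interaction} among finitely
many vertices is a function of their partition into classes of equal spin. We
write $[a=b]$ for the indicator that $a$ and $b$ have equal spin, or $\delta$
when the pair is understood. To sum over the spin of a vertex when the others
form $j$ classes, we let it join each class once and form a new class with
multiplicity $q-j$. Then
\[
Z_G=\sum_{\rm spins}\ \prod_e(1+t_e\delta_e).
\]
Such sums are polynomials in $q$ and the weights, so identities between them can
be checked for large integers $q$.

An edge of weight $t$ carries the interaction $1+t\delta$, which lies in the
plane $V$ spanned by $1$ and $\delta$. We allow the weight $\infty$, with
interaction $\delta$, which contracts the edge. The {\em Boltzmann factor}
$u=1+t$ is multiplicative for edges in parallel. A path with weights
$t_1,\dots,t_h$ induces between its ends the interaction
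\begin{equation}\label{series}
\frac1q\Big(\prod_i(q+t_i)-\prod_it_i\Big)+\delta\prod_it_i .
\end{equation}
Hence the parameter $\tau=t/(q+t)$, for which $1+t\delta$ is proportional to
$1+\tau(q\delta-1)$, is multiplicative for edges in series.

A {\em gadget} is a graph with fixed weights and some distinguished vertices, its
terminals. It {\em realizes} an interaction if the sum over its other spins is a
nonzero constant multiple of that interaction. It is {\em planar} if it can be
drawn in a disc with the terminals on the boundary. We ignore nonzero constant
factors in partition functions, since they do not affect the zeros.

\subsection{Real and complex zeros}

As in \cite{AM}, $\cZ_{G,q}$ denotes the hypersurface $Z_G=0$ in the space of edge
weights, and $\cZ_G$ the hypersurface obtained when $q$ is also a variable. For a
real polynomial $f$ in $N$ variables we put
\[
\langle f\rangle=\chi_c\{t\in\R^N\mid f(t)\ne0\}=(-1)^N-\chi_c\{t\in\R^N\mid f(t)=0\}.
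\]
This is the image under $\chi_c$ of the Grothendieck class of the hypersurface
complement. Recall that $\chi_c$ is additive and multiplicative on semialgebraic
sets, that $\chi_c(\R)=-1$, and that $\chi_c$ can be computed by integrating its
values on the fibers of a semialgebraic map \cite{Viro}.

Let $b(f)$ be the sum of the Betti numbers of $\{f\ne0\}\subseteq\R^N$. By
Poincar\'e duality $|\langle f\rangle|\le b(f)$. By Alexander duality, for
$f\ne0$ the Borel--Moore Betti numbers of $\{f=0\}$ add up to $b(f)-1$.

\begin{defn}{\rm
For a complex polynomial $f$ in $N$ variables and finite sets $P_i\subset\C$ with
at least two elements each, let
\[
\mu(f;P)=(-1)^N\chi\Big\{t\in\prod_i(\C\smallsetminus P_i)\ \Big|\ f(t)\ne0\Big\}.
\]
We write $\mu(f)$ when all $P_i=\{0,-1\}$, and $\mu_q(G)=\mu(Z_G(q,\cdot))$.}
\end{defn}

In terms of the couplings $J_e$ one has $t_e=e^{\beta J_e}-1$. The condition
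$t_e\ne0,-1$ therefore says that each coupling is finite and that no edge is
switched off. The complex zeros in this domain have Euler characteristic
$(-1)^N(1-\mu_q(G))$.

\subsection{Euler characteristics and critical points}

Huh \cite[Theorem~1]{Huh} proved that on a smooth closed $N$-dimensional
subvariety $U$ of a complex torus, a general monomial in the coordinates has
exactly $(-1)^N\chi(U)$ critical points, all nondegenerate. Here general means
that the exponents lie outside a proper algebraic subset. Thus, for $f\ne0$, the
number $\mu(f;P)$ counts the critical points of a general {\em master function}
$f^a\prod_i\prod_{p\in P_i}(t_i-p)^{a_{i,p}}$.

\begin{lem}\label{mulem}
Let $f$ be a nonzero polynomial in $N$ variables.
\begin{enumerate}
\item Fixing one variable at any value in $\C$ does not increase $\mu(f;P)$.
\item If one point is added to one of the $P_i$, then $\mu(f;P)$ does not
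decrease and at most doubles.
\item If every $P_i$ has two elements, then $\mu(f;P)\le(\deg f+1)^N$.
\item If $f$ is real, then $b(f)\le4^N\mu(f)$ and $b(f)\le(\deg f+1)^N$.
\end{enumerate}
\end{lem}

\proof
For $c\in\C$ let $\varphi(c)\ge0$ be the value of $\mu$ for the slice $t_1=c$.
This is a constructible function of $c$; let $\varphi_0$ be its generic value.
Nondegenerate critical points persist under small changes of $c$ and of the
exponents, so $\varphi(c)\le\varphi_0$ for all $c$. Integrating over $t_1$ gives
\[
\mu(f;P)=(\#P_1-1)\varphi_0+\sum_{c\notin P_1}(\varphi_0-\varphi(c))\ge\varphi_0 .
\]
This proves (1). It also proves (2), since adding $c$ to $P_1$ adds $\varphi(c)$
to $\mu$. In (3), the critical points are isolated solutions of $N$ equations of
degree at most $\deg f+1$.

For (4) we use a Morse function of the kind considered in \cite{BSW}. On
$\{f\ne0\}\subseteq\R^N$ the function
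\[
-a\log|f|+\sum_i\big(a_i\log(1+t_i^2)+b_i\arctan t_i\big),\qquad a>0,\quad a_i>a\deg f,
\]
is proper and bounded below. Its differential is the logarithmic differential of
a master function for $P_i=\{\pm\sqrt{-1}\}$, with conjugate exponents at the two
points. The exponents obtained in this way are Zariski dense, so we can take them
general. Morse theory then gives $b(f)\le\mu(f;P)$. Now apply (3), or add the
points $0,-1$ to each $P_i$ and apply (2).
\endproof

\subsection{Upper bounds}

\begin{prop}\label{upper}
Let $G$ have $N\ge1$ edges. Then $\mu_q(G)$ and $b(Z_G(q,\cdot))$ are at most
$(N+1)^N$, and for variable $q$ one has $b(Z_G)\le(N+2)^{N+1}$. If $G$ has
treewidth at most $w$, all three numbers are at most $C_w^N$, for a constant
$C_w$.
\end{prop}

\proof
For fixed $q$ the degree is at most $N$. For variable $q$, the polynomial
$q^{1-b_0(G)}Z_G$ has the same zeros as $Z_G$ and degree at most $N+1$. The first
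bounds follow from Lemma~\ref{mulem}.

Suppose that the treewidth is at most $w$, and discard isolated vertices. Summing
out the spins along a tree decomposition, as in \cite{Noble}, involves $O_w(N)$
interactions on at most $w+1$ vertices. It therefore computes $Z_G$ with $O_w(N)$
additions and multiplications. Following Ben-Or \cite{BenOr}, introduce a
variable for each intermediate result, and one for the inverse of each quantity
required to be nonzero. The variety defining $\mu$ becomes a real algebraic
subset of $\R^m$, with $m=O_w(N)$, given by equations of degree at most two. By
Milnor's bound \cite{Milnor} its total Betti number is at most $2\cdot3^{m-1}$.
This bounds $\mu$, for fixed or variable $q$, and Lemma~\ref{mulem}(4) bounds $b$.
\endproof

\section{Edge splitting, edge doubling and fixed weights}

We show here how to trade edges of fixed weight for edges of variable weight.
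Let $\Theta$ be a graph with two terminals, some of whose weights are real
variables $s$, and let $w_0(s)+w_1(s)\delta$ be the interaction it induces. For
$(A,B)\in\R^2$ put
\[
[\Theta](A,B)=\chi_c\{s\mid w_0(s)A+w_1(s)B\ne0\}.
\]
If $\Theta$ replaces an edge $e$ of $G$, the partition function becomes
$w_0Z_{G\smallsetminus e}+w_1Z_{G/e}$. Integrating over the other variables, we
see that a linear relation among the functions $[\Theta]$ gives the same relation
among the numbers $\langle Z\rangle$. Let $a_t$ be the function of an edge of
fixed weight $t$, so that $a_0$ corresponds to deletion. Let $f_h$ be the function
of a path of $h$ edges with variable weights.

\subsection{Splitting and doubling}

The next two lemmas are real forms of the computations in
\cite[\S\S4,~6]{AM}. Put $\kappa_h=((-1)^h-(-3)^h)/2$, which is nonzero for
$h\ge1$. For $c\ne0$ we have
\begin{equation}\label{kappa}
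\chi_c\{\tau\in(\R\smallsetminus\{0,1\})^h\mid \tau_1\cdots\tau_h=c\}=\kappa_h+(-1)^h[c=1].
\end{equation}
This is clear for $h=1$. Solving for $\tau_h$ shows that the left-hand sides for
$h$ and $h-1$ add up to $(-3)^{h-1}$, and the formula follows by induction.

\begin{lem}\label{split}
For every $h\ge1$, each of $a_\infty$, $a_{-q}$ and $f_1$ is a linear combination
of $a_0,f_h,f_{h+2},f_{h+4}$. The coefficients do not depend on $q$ and are
bounded independently of $h$.
\end{lem}

\proof
By \eqref{series}, $f_h(A,B)$ is $\chi_c$ of the set where
\[
A\prod_i(q+t_i)+(qB-A)\prod_it_i\ne0 .
\]
If exactly one of $A$ and $qB-A$ is nonzero, this is $(-2)^h$. If both are
nonzero, start from the set where the two products do not both vanish, which has
$\chi_c=2(-2)^h-(-3)^h$, and remove the set \eqref{kappa} with $c=A/(A-qB)$. With
$g=a_0a_{-q}$ and $g'=[B=0,\,A\ne0]$, the result in all cases is
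\[
f_h=(-2)^h(a_0+a_{-q})-(-3)^h\,\frac g2-(-1)^h\Big(\frac g2+g'\Big).
\]
The Vandermonde matrix of $4,9,1$ is invertible. Thus $a_0+a_{-q}$, $g$ and $g'$
are combinations of $f_h,f_{h+2},f_{h+4}$ with bounded coefficients. The lemma
follows from $a_\infty=a_0+a_{-q}-g-g'$ and from the formula for $f_1$.
\endproof

\begin{lem}\label{double}
If $\Theta$ consists of two parallel edges with variable weights, then
$a_{-1}=-2f_1-[\Theta]$.
\end{lem}

\proof
The Boltzmann factor of $\Theta$ is $u=u_1u_2$. The fiber of this map has
$\chi_c=-2$ over $u\ne0$, and $\chi_c=-3$ over $u=0$.
\endproof

\subsection{Rational weights}

\begin{lem}\label{rational}
Let $q\ge3$ be an integer. Every rational edge weight is realized by a gadget
whose weights are $-1$ and $-q$. For $q=3$ the gadget can be taken planar.
\end{lem}

\proof
First let $q=3$ and use only the weight $-1$, which forces the ends of an edge to
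have different spins. The set of Boltzmann factors realized by planar gadgets
contains $0$ and $1$ and is closed under products. Putting a gadget in series
with an edge of weight $-1$ changes its factor $u\ge0$ to $2/(u+1)$.

Next take terminals $x,a$ and inner vertices $x',b$. Give the edges
$ab,xb,x'b,xx'$ weight $-1$, and insert a gadget of factor $u>0$ between $x'$ and
$a$. The sum over $x',b$ is $2$ if $x=a$ and $u$ otherwise, so this planar gadget
has factor $2/u$. Composing the two operations gives $u\mapsto u+1$. We obtain
$4$, then $1/2$, and hence the operation $u\mapsto1/u$. Continued fractions now
give all positive rational factors.

For $q\ge4$, add to one of these gadgets $q-3$ new vertices, joined to each other
and to all the old vertices by edges of weight $-1$. The new vertices can be
colored in $(q-1)!/2$ ways if the terminals agree, and in $(q-2)!$ ways if they
do not. Three colors remain for the old vertices. The factor $u$ thus becomes
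$(q-1)u/2$, and again we get all positive rationals. Finally, a parallel edge of
weight $-q$ multiplies the factor by $1-q<0$.
\endproof

\section{Boolean networks in Potts models}

Let $\K=\Q(q)\subset\R$ if $q\ne2$, and $\K=\R$ if $q=2$. The gadgets in this
section have weights in $\K\cup\{\infty\}$.

\subsection{Links}

A {\em link} between two pairs of vertices $(a,b)$ and $(c,d)$ is a nonzero
interaction of the form $\sum_i\phi_i(a,b)\psi_i(c,d)$, with $\phi_i,\psi_i\in V$
defined over $\K$. It is given by a $2\times2$ matrix, and depends on the spins
only through $[a=b]$ and $[c=d]$.

\begin{prop}\label{link}
Every link is realized by a gadget. For $q\ne2$ the gadget is planar, with
terminals in the cyclic order $a,b,d,c$.
\end{prop}

\proof
We first realize one link with invertible matrix.

Suppose $q\ne2$. Join a new vertex to $a,b,c$ by edges with Boltzmann factors
$-(u+q-2)/u$, $u$, $u$. The induced interaction vanishes when $a=b\ne c$ and when
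$a=c\ne b$. Its values when $a,b,c$ are distinct, when $b=c\ne a$, and when
$a=b=c$ are, respectively,
\[
\frac{(u-1)(2u+q-2)}u,\qquad\frac{(u-1)(u^2+u+q-2)}u,\qquad-(u-1)(u+q-1).
\]
Choose $u\in\Q$ so that these are nonzero. Extra edges $bc$ and $ab$ let us adjust
their ratios at will. So for each $\lambda\in\K^*$ there is a planar gadget for
\[
T_\lambda(a;b,c)=[a=b=c]+[a\ne b][a\ne c]\big([b\ne c]+\lambda[b=c]\big).
\]
Take $\lambda=(q-2)/(q-1)$ and glue three of these along a strip of triangles:
\begin{align*}
L(a,b;c,d)&:=\sum_{b'}T_1(a;b,b')\,T_\lambda(b';a,c)\,T_1(c;b',d)\\
&\phantom{:}=[a=b=c=d]+(q-2)[a\ne b][c\ne d].
\end{align*}
Indeed, if $a=b$ then all the spins must agree. If $a\ne b$ we need $c\ne d$ and
$b'\ne a,c$. The sum over $b'$ is then $(q-1)\lambda=q-2$ if $c=a$, and also $q-2$
if $c\ne a$.

Now compose two copies of $L$ through an edge of weight $-1$:
\begin{multline*}
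\sum_{x,y,y'}L(a,b;x,y)\,[y\ne y']\,L(x,y';c,d)
=q(q-1)(q-2)^3[a\ne b][c\ne d]\\
+(q-1)(q-2)\big([a=b][c\ne d]+[a\ne b][c=d]\big).
\end{multline*}
This is a planar link with determinant $-(q-1)^2(q-2)^2\ne0$.

Suppose $q=2$. Join a new vertex to the four terminals with Boltzmann factor $2$,
and join every two terminals with factor $v=(8/17)^{1/4}$. The interaction is
$17v^6=8v^2$ if all four spins agree, $8v^2$ if they split evenly, and $10v^3$
otherwise. It depends only on the parity of $[a=b]+[c=d]$, and its matrix is
invertible because $8v^2\ne\pm10v^3$.

It remains to modify the matrix. An edge parallel to $cd$ acts on the second copy
of $V$ by ${\rm diag}(1,u)$ in the basis $(1-\delta,\delta)$. An edge in series at
$d$ acts, up to a scalar, by ${\rm diag}(1,\tau)$ in the basis $(1,q\delta-1)$.
Both operations preserve planarity. They give two split tori $\mathbb T_1$,
$\mathbb T_2$ of ${\rm PGL}_2(\K)$ without common fixed points, since $q\ne0,1$.

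These tori generate ${\rm PGL}_2(\K)$. To see this, let $\mathbb T_1$ fix $0$ and
$\infty$. The ratio $h(0)/h(\infty)$ is a nonconstant rational function of
$h\in\mathbb T_2$. Choose $h,h'$ for which it takes distinct finite nonzero values,
and $g\in\mathbb T_1$ with $gh(\infty)=h'(\infty)$. Then $h'^{-1}gh$ fixes $\infty$
and moves $0$. Together with $\mathbb T_1$ it generates all affine maps, and these
together with $h$ generate ${\rm PGL}_2(\K)$. Matrices of rank one are obtained by
also allowing $u=0$.
\endproof

\subsection{Networks and switches}

By a {\em network} we mean a Boolean circuit with gates of bounded size, whose
inputs are summed over, together with factors attached to some of its bits $b$.
Each factor is $[b=1]$, or $(-1)^b$, or $s^b$ for a variable $s$ that occurs only
once. Any integer $a$ computed in binary by the circuit can also serve as a
factor: sum $[z<|a|]$ over an auxiliary nonnegative binary integer $z$, and attach
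the sign of $a$.

A {\em switch} is an edge of a weighted graph, controlled by a bit of a network.
It is contracted if the bit is $1$ and deleted if the bit is $0$. The partition
function of a graph with switches is the sum, over the inputs of the network, of
the product of the factors and the partition function of the resulting graph.

\begin{prop}\label{network}
The partition function of a graph with switches equals that of an ordinary
weighted graph, obtained by replacing gates, wires, factors and switches by pieces
from a finite list depending only on $q$. Each variable $s$ becomes the weight of
one edge.

Suppose that $q\ne2$, and that the graph and the network are drawn in the plane
so that wires cross only other wires and edges of weight $\infty$, and there are
no other crossings. Then the new graph can be taken planar, at the cost of a
bounded number of edges for each crossing.
\end{prop}

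\proof
Call an edge without an assigned interaction a {\em port}. A graph with ports
defines a multilinear form on copies of $V$. Joining two ports by a link contracts
the corresponding indices with the matrix of the link. This holds whatever the
rest of the graph is, because a link is a sum of products of edge interactions.
In the plane, a link can be drawn in a thin band around a wire joining its ports.

A triangle with three ports takes the value $q^3$ when all ports carry $1$, and
$q^3(q-1)$ when all carry $q\delta-1$. It takes the value $0$ on the other triples
from this basis. By Proposition~\ref{link} we can apply an arbitrary nonzero matrix
on each wire. So a triangle represents any nonzero tensor of rank at most two with
three binary indices. These include fan-out and the gates
\[
[z=xy]=[z=0]+(2z-1)xy,\qquad [z=x\oplus y]=\tfrac12\big(1+(-1)^{x+y+z}\big).
\]
Contracting one or two sides of the triangle gives, in the same way, all nonzero
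matrices and vectors. This accounts for negation, constants, summed inputs and
numerical factors. If one side is contracted and another has weight $s$, the
third carries an invertible linear image of $(1,s)$, which gives the factor $s^b$.
A switch is a port that receives $1$ or $\delta$ according to its bit.

Two wires cross by the usual planar arrangement of three $\oplus$ gates
\cite{McColl}. To let a wire cross an edge $xy$ of weight $\infty$, replace that
edge by two parallel ports $xz$ followed by a port $zy$. Attach the two halves of
the wire to the parallel ports, one on each side, and let a port receive $\delta$
for the bit $0$ and $1-\delta$ for the bit $1$. Since these are orthogonal
idempotents, the two halves carry the same bit. Using a copy of this bit, give
the port $zy$ the interaction $\delta$ or $\frac1{q-1}-\delta$, respectively. In
both cases the sum over $z$ is exactly $[x=y]$.
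\endproof

\section{Blocks and boundary correlations}

A {\em block} $\cB$ is a subdivision of the grid $\Gamma=\{1,\dots,k\}^d$, with
$k\ge2$ and with a variable weight on each edge. Let $D=dk^{d-1}(k-1)$ be the
number of edges of $\Gamma$. For distinct boundary vertices $x,x'$ of $\Gamma$ put
\[
y_{xx'}=\frac{Z_{\cB/xx'}}{q\,Z_\cB},
\]
where $\cB/xx'$ is obtained by identifying $x$ with $x'$. We show that $D$ of these
correlations can be prescribed independently, using numbers with few digits.

\begin{prop}\label{block}
Let $1\le r\le2^D$. There are pairs $(x_j,x_j')$ and sets $\cA_j\subset\Q$ of $r$
elements each, for $1\le j\le D$, with the following properties.
\begin{enumerate}
\item For some integer $\beta\le D^{O(1)}$, all the $\cA_j$ lie in
$2^{-\beta}\Z\cap[-2^\beta,2^\beta]$.
\item Put $y=(y_{x_jx_j'})_j$. For $\alpha\in\cA_1\times\dots\times\cA_D$, the
number
\[
\chi_c\{t\in\R^{E(\cB)}\mid Z_\cB(t)\ne0,\ y(t)=\alpha\}
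\]
is nonzero, and its sign does not depend on $\alpha$.
\end{enumerate}
\end{prop}

\proof
Where $Z_\cB\ne0$, the path that subdivides an edge $e$ of $\Gamma$ induces a
nonzero interaction, and so determines a point $\tau_e\in\P^1$. The correlations
are rational functions of $\tau\in(\P^1)^D$. Expanding
$\prod_e(1+\tau_e(q\delta_e-1))$ gives
\begin{equation}\label{flow}
z_{xx'}:=\frac{q^2y_{xx'}-1}{q-1}
=\frac{\sum_A\tau^A\,\Phi_{A+xx'}(q)}{(q-1)\,P(\tau)},\qquad
P(\tau)=\sum_A\tau^A\,\Phi_A(q).
\end{equation}
Here $A$ runs over subsets of $E(\Gamma)$, the graph $A+xx'$ has one extra edge,
and $\Phi$ is the flow polynomial. Recall that $\Phi$ vanishes on graphs with a
bridge, equals $q-1$ on a cycle, and satisfies $|\Phi_A(q)|\le(2+|q|)^{\#A}$. Thus
$P(0)=1$, and the terms of lowest degree of the power series $z_{xx'}$ are the
shortest paths from $x$ to $x'$, each with coefficient $1$.

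{\em Choice of the pairs.} Call the last coordinate the height. Order monomials
first by degree, then by the sum of the heights of the midpoints of their edges,
and then lexicographically. Given a vertex $v$, let $x$ be either end of a
horizontal grid line through $v$, and let $x'$ be the top vertex above $v$. If
$x\ne x'$, the least monomial of $z_{xx'}$ is the path that runs horizontally from
$x$ to $v$ and then vertically to $x'$.

The incidence vectors of these paths span $\Q^D$. Indeed, let $\Delta(v)$ be the
difference of the two vectors belonging to the two ends of one line through $v$,
counting a trivial path as zero. If $v,v'$ are adjacent on that line, then
$\Delta(v)-\Delta(v')$ is $\pm2$ times the edge $vv'$. So the span contains all
horizontal edges. It therefore contains all vertical segments ending at the top,
and hence all vertical edges.

Choose $D$ pairs whose vectors form a nonsingular matrix $E$, and let $z$ be the
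corresponding vector of series \eqref{flow}. The least term of
$\det(\tau_e\,\partial z_j/\partial\tau_e)$ has coefficient $\det E$. So the
polynomial $J=P^{2D}\det(\partial z/\partial\tau)$ has a coefficient that is a
nonzero integer. Its degree in each variable is at most $2D$.

{\em The real image contains a cube.} On a polydisc of radius $\rho=1/(CD)$, with
$C$ large, we have $|P-1|\le1/2$ and the components of $y$ are $O(1)$. By Cauchy's
estimates, their first and second derivatives are at most $D^{O(1)}$ on the
polydisc of radius $\rho/2$. Interpolating $J$ on a grid with $2D+1$ values in each
coordinate, we find a real point with $|\tau_e|\le\rho/4$ at which
$|J|\ge2^{-D^{O(1)}}$. At this point the inverse of the Jacobian matrix of $y$ has
norm at most $2^{D^{O(1)}}$. By the inverse function theorem, the image under $y$
of the real points with $P\ne0$ contains a cube $I$ of side $2^{-D^{O(1)}}$, with
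coordinates $O(1)$.

{\em The exceptional values.} Let $\Sigma\subset(\P^1(\C))^D$ consist of the points
where the partition function is nonzero and where either the Jacobian of $y$
vanishes or some $\tau_e$ lies in $\{0,1,\infty\}$. In each of the $2^D$ standard
charts, $\Sigma$ lies in a hypersurface of degree $O(D^2)$, and $y$ is given by
quotients of polynomials of degree at most $D$. Apply B\'ezout's inequality
\cite{Heintz} to the graph of $y$ over this hypersurface, and project. We find
that $y(\Sigma)$ lies in the zero set of a nonzero polynomial $Q$ of degree at
most $2^{D^{O(1)}}$.

{\em Choice of the sets.} Take $\eta=2^{-\beta'}$, with $\beta'\le D^{O(1)}$, such
that $r\eta$ is less than a quarter of the side of $I$. The polynomial
\[
\prod_{l\in\{1,\dots,r\}^D}Q(\alpha^0+\eta l)
\]
in $\alpha^0$ is nonzero, of degree at most $2^{D^{O(1)}}$. For a suitable
$\beta\le D^{O(1)}$ with $\beta\ge\beta'$, it cannot vanish at all the points of
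$2^{-\beta}\Z^D$ in the middle half of $I$. Choose such a point $\alpha^0$ where it
is nonzero, and put $\cA_j=\alpha^0_j+\eta\{1,\dots,r\}$. Increasing $\beta$ if
necessary, we have (1).

Every $\alpha\in\prod\cA_j$ lies in $I\smallsetminus y(\Sigma)$. Its real preimages
$\tau$ therefore form a nonempty finite set, and none has a coordinate in
$\{0,1,\infty\}$. By \eqref{kappa}, the weights $t$ lying over each such $\tau$
form a set with $\chi_c=\prod_e\kappa_{h(e)}\ne0$, where $h(e)$ is the length of
the path subdividing $e$. This proves (2).
\endproof

\section{Linked blocks}

\subsection{Symmetric equations}

Keep the notation of Proposition~\ref{block}, and let $M=mr$ with $m\ge2$. Take
$RM$ copies of $\cB$, indexed by $1\le p\le R$ and $1\le i\le M$, with independent
weights. Let $Z_{p,i}$ be their partition functions and $y_{p,i,j}$ their chosen
correlations. Let $\alpha_{1,j},\dots,\alpha_{M,j}$ list each element of $\cA_j$
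exactly $m$ times, and let $\sigma_c$ be the $c$-th elementary symmetric function.
For $\epsilon\in\{0,1\}$ and new variables $s_{p,j,c}$, define
\begin{equation}\label{Feps}
F_\epsilon=\prod_{p,i}Z_{p,i}\cdot\Big(\epsilon+\sum_{p=1}^R\sum_{j=1}^D\sum_{c=1}^{2r}
s_{p,j,c}\big(\sigma_c(y_{p,\bullet,j})-\sigma_c(\alpha_{\bullet,j})\big)\Big).
\end{equation}
This is a polynomial, because $\sigma_c$ has degree one in each argument.

\begin{prop}\label{count}
One has $|\langle F_1\rangle-\langle F_0\rangle|\ge(r/3)^{RMD}$.
\end{prop}

\proof
Project to the weights of the blocks. Over a point where some $s_{p,j,c}$ has a
nonzero coefficient, the fibers of $\{F_1\ne0\}$ and $\{F_0\ne0\}$ are both
complements of hyperplanes, and their contributions cancel. Hence
$\langle F_1\rangle-\langle F_0\rangle=\pm\chi_c(X)$, where $X$ is defined by
\[
\prod_{p,i}Z_{p,i}\ne0,\qquad
\sigma_c(y_{p,\bullet,j})=\sigma_c(\alpha_{\bullet,j})\quad\text{for all $p,j$ and $c\le2r$.}
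\]
By Newton's identities, these equations say that
$\sum_ig(y_{p,i,j})=\sum_ig(\alpha_{i,j})$ for every polynomial $g$ of degree at
most $2r$. Taking $g(y)=\prod_{a\in\cA_j}(y-a)^2$ shows that every $y_{p,i,j}$
belongs to $\cA_j$, because it is real. Taking Lagrange interpolation polynomials
then shows that each value occurs $m$ times. So the equations hold precisely when
each $y_{p,\bullet,j}$ is a rearrangement of $\alpha_{\bullet,j}$.

For each $(p,j)$ there are $M!/(m!)^r\ge(r!)^m\ge(r/3)^M$ rearrangements. Each of
the resulting arrays $(y_{p,i,j})$ contributes to $\chi_c(X)$ a product of $RM$
numbers from Proposition~\ref{block}(2). These contributions are nonzero integers
of the same sign.
\endproof

The equations fix $RMD$ correlations, yet there are only $2rRD$ of them. This is
what allows us to impose them with few additional edges.

\subsection{Linking the blocks inside a box}

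From now on $d\ge2$ and $(d,q)\ne(2,2)$. Let $N=dn^{d-1}(n-1)$ be the number of
edges of $\Lambda_n$, with $n$ large, and put $\ell=\lceil\log N\rceil$.

Consider a weighted graph consisting of disjoint blocks together with further
edges, which we call {\em auxiliary}. We say that it {\em fits} in $\Lambda_n$ if,
after splitting some vertices by auxiliary edges of weight $\infty$, it can be
drawn as a subgraph of $\Lambda_n$ in the following way. Each edge of a block is a
lattice edge. Each auxiliary edge is a lattice path of some length $h\ge3$ that
can be rerouted, independently of the others, to have length $h+2$ or $h+4$.

\begin{prop}\label{layout}
There are a block $\cB$ and integers $R,m,r$ with
\begin{equation}\label{sizes}
RMD=N\big(1-O(1/\ell)\big),\qquad r\ge N/\ell^{O(1)},
\end{equation}
such that each $F_\epsilon$ is the partition function of a weighted graph
$H_\epsilon$ that fits in $\Lambda_n$. The auxiliary weights are the variables
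$s_{p,j,c}$, each used once, and elements of a finite subset of $\K\cup\{\infty\}$
independent of $n$.

One can also arrange that $H_\epsilon$ still fits after its edges of fixed finite
weight are replaced by two-terminal graphs of any prescribed bounded size (planar
if $d=2$), and after a disjoint $K_3$ or $K_4$ is added.
\end{prop}

\proof
{\em Blocks and leads.} Put $W=\ell^{C_0}$, where the constant $C_0$ is fixed
below, and put $K=\ell W$ and $k=K^d$. Divide $\Z^d$ into cubes of $W^d$ points,
called {\em cells}. Let $S$ consist of the first $k$ nonnegative integers whose
residue modulo $K+W$ is less than $K$. It is made of runs of $K$ integers,
separated by gaps of $W$ integers. Joining consecutive points of $S^d$ along the
coordinate directions gives the block $\cB$. The smallest cube containing it is a
union of cells. Surround this cube with $K^{d-1}+1$ layers of cells, and call the
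result a {\em tile}. The side of a tile is $k(1+O(1/\ell))$.

On each face of the cube, the points of $S^d$ form patches of $K^{d-1}$ points.
Choose a coordinate direction parallel to the face, and number the points of each
patch so that the numbers increase in this direction. From the $h$-th point, draw
a path outwards to the middle of the $h$-th layer of cells. Then continue it
opposite to the chosen direction, until it enters the first cell that does not
lie over the patch. We call this path a {\em lead}. The leads are disjoint outside
the block, because a lead passes only over points whose leads have turned in
lower layers.

The {\em service cells} of a tile are its cells outside the cube, except those
lying over a patch in the first $K^{d-1}$ layers. They form a connected set
containing the outer layer of the tile. Each lead ends on entering a service cell,
and no two leads enter a cell through the same face.

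{\em Tiles and rooms.} Fill $\Lambda_n$ with an array of tiles, leaving free a slab
of thickness about $n/\ell$. The number $T$ of tiles satisfies
$TD=N(1-O(1/\ell))$. Next to the tiles, fill the slab with cubes of side
$W'=\ell^{C_1}$, called {\em rooms}, each surrounded by a layer of service cells.
The constant $C_1\ge C_0$ is also fixed below. The number of rooms is of order
$N/(\ell W'^d)$. Put
\[
R=m=\ell^3k^{2d}W'^d,\qquad r=\lfloor T/(Rm)\rfloor,\qquad M=mr .
\]
Then \eqref{sizes} holds, and $r\le N\le2^D$. We place blocks and leads in $RM$ of
the tiles, indexed by $(p,i)$. The other tiles consist entirely of service cells.

A {\em label} is a binary string of fixed length, with fields for an index
$p\le R$, two leads $x,x'$ of a tile, and an integer $0\le c\le2r$. There are
$O(Rk^{2d}r)$ labels, each with $O(\ell)$ bits. For each $j$, fix leads at the two
vertices of the $j$-th pair of Proposition~\ref{block}, so that each triple
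$(p,j,c)$ has a label. Assign one room to each label and one to each $i\le M$. This
takes $O(k^{2d}N/m)=O(N/(\ell^3W'^d))$ rooms, so there are enough.

{\em The network.} Choose a spanning tree $\cT$ of the service cells and the
assigned rooms, with each room a leaf, whose restriction to each tile is
connected. Introduce one new vertex $w$, drawn as a tree of edges of weight
$\infty$ along $\cT$. Give the leads weight $\infty$, and join the end of each lead
to $w$ by a switch.

The inputs of the network are a label $(p,x,x',c)$, a bit $\theta$, a bit
$b_{p',i}$ for each block, and a bit $b_i'$ for each $i\le M$. The label and
$\theta$ are copied along all of $\cT$. The bit $b_{p',i}$ is copied along $\cT$
within its tile, and $b_i'$ stays in the $i$-th room. Partial sums of the bits
$b_{p',i}$ and $b_i'$ are passed along $\cT$ towards a root cell. The factors and
switches are as follows.
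\begin{enumerate}
\item The root requires the total of these bits to be $c$, and contributes
$(-1)^\theta$.
\item The room of a label contributes $1$ unless the input equals that label. In
that case it contributes $s_{p,j,c}$ if this is the label of a triple $(p,j,c)$
with $1\le c\le2r$. It contributes $\epsilon\,[\theta=0]$ for one distinguished
label with $c=0$, and $0$ for all other labels.
\item The tile $(p',i)$ allows $b_{p',i}=1$ only if $\theta=0$ and $p'=p$. The
switch of one of its leads is contracted exactly when $b_{p',i}=1$ and that lead
is $x$ or $x'$.
\item The $i$-th room allows $b_i'=1$ only if $\theta=1$ and $(x,x')$ is the $j$-th
pair for some $j$. It contributes the integer $2^\beta\alpha_{i,j}$ if $b_i'=1$, and
$2^\beta$ if $b_i'=0$.
\end{enumerate}

Consider the label of $(p,j,c)$. For $\theta=0$, we sum over the choices of $c$
blocks with first index $p$. A chosen block has two of its vertices identified
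with $w$ and meets the rest of the graph only there. It therefore contributes
$Z_{p,i}\,y_{p,i,j}$ in place of $Z_{p,i}$. This gives the term
$\sigma_c(y_{p,\bullet,j})$ of \eqref{Feps}. For $\theta=1$ no block is chosen, and
we get the term $-\sigma_c(\alpha_{\bullet,j})$. The distinguished label gives the
term $\epsilon$. So the partition function is $q2^{\beta M}F_\epsilon$, and
Proposition~\ref{network} turns the graph with switches into a weighted graph
$H_\epsilon$.

{\em The drawing.} A service cell only copies, adds and compares strings of
$O(\ell)$ bits. Its part of $H_\epsilon$, including the gadgets for crossings, has
at most $\ell^{C}$ edges, with $C$ independent of $C_0$ and $C_1$. A room contains
in addition at most a table of $D$ integers of $O(\beta)$ bits. Its part has at
most $\ell^{C'}$ edges, with $C'$ depending on $C_0$ but not on $C_1$. A wire
passing between two adjacent cells, or between a cell and a room, is drawn as a
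link on one side, with two terminals prolonged by edges of weight $\infty$. Thus
$O(\ell)$ edges, all of weight $\infty$, cross each face along $\cT$. We fix well
spaced crossing points for them on that face.

If $d=2$, then $q\ne2$ and each of these parts is planar, with its outgoing edges
in the prescribed cyclic order. Indeed, the tree $w$, the leads and the switches
do not cross one another, and all crossings of wires are removed by
Proposition~\ref{network}.

Split the vertices outside the blocks so that they have degree at most three. A
plane graph of maximum degree three with $g$ edges has a rectilinear drawing in a
square of side $O(g)$, see \cite{Valiant}. Its outgoing edges can then be joined,
in their cyclic order, to the crossing points and to the leads. If $d\ge3$ the same
is possible without planarity, using a third coordinate to separate crossing
edges. Dilating these drawings by a constant before making the connections leaves
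space for two private detours on every auxiliary edge. For a lead, the detours are
placed in its service cell.

Now fix $C_0>C+1$, and then $C_1>\max(C',C_0)+1$. For large $n$ the drawings fit in
their cells and rooms. They still do so after an enlargement by a bounded factor.
Since every edge of fixed finite weight lies inside one cell or room, this also
gives the last assertion.
\endproof

\section{Topological complexity of phase transitions on lattices}

By Proposition~\ref{count} and \eqref{sizes}, we can choose $\epsilon$ so that
$F=F_\epsilon$ satisfies
\begin{equation}\label{Flarge}
\log|\langle F\rangle|\ge N\log N-O(N\log\log N).
\end{equation}
We write $H=H_\epsilon$. Factors of size $C^N$ do not affect this estimate.

\subsection{The full box}

\begin{thm}\label{mainbox}
Let $d\ge2$ and $q\in\R\smallsetminus\{0,1\}$, with $(d,q)\ne(2,2)$. Let $N$ be the
number of edges of the box $\Lambda_n\subset\Z^d$. Then
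\[
\log\mu_q(\Lambda_n)=N\log N+O(N\log\log N).
\]
Moreover, one can fix $O(N/\log N)$ of the weights at real values so that the
corresponding slice $X_n$ of $\cZ_{\Lambda_n,q}(\R)$ satisfies
\[
\log|\chi_c(X_n)|=N\log N+O(N\log\log N).
\]
\end{thm}

\proof
Draw $H$ in $\Lambda_n$, and give weight $0$ to the unused edges. A path of length
at least two can be given finite weights that realize a contraction: choose real
$\tau_i\ne0,1$ with product $1$. On the path of an auxiliary edge of weight
$\infty$ we do just this. On any other auxiliary path, we put the prescribed weight
on the first edge and make the remaining edges a contraction. Then $Z_{\Lambda_n}$
specializes to a nonzero multiple of $F$. The weights in the blocks remain
variable, so by \eqref{sizes} we have fixed $O(N/\log N)$ weights.

The lower bound for $X_n$ is now \eqref{Flarge}. By parts (4) and (1) of
Lemma~\ref{mulem},
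\[
|\langle F\rangle|\le b(F)\le4^N\mu(F)\le4^N\mu_q(\Lambda_n),
\]
which gives the lower bound for $\mu_q(\Lambda_n)$. The upper bounds follow from
parts (3) and (4) of the same lemma.
\endproof

\subsection{Virtual phase transitions}

\begin{thm}\label{mainreal}
Suppose that $q=3$ and $d\ge2$, or that $q\ge4$ is an integer and $d\ge3$. There are
subgraphs $G_n\subseteq\Lambda_n$, each containing all but $O(N/\log N)$ of the
edges, such that
\[
\log\big|\chi_c(\cZ_{G_n,q}(\R))\big|=N\log N+O(N\log\log N).
\]
For every $d\ge2$, the same statement holds for the hypersurfaces $\cZ_{G_n}(\R)$
with variable $q$. In each case the logarithm of the sum of the Borel--Moore Betti
numbers has the same asymptotics, and suitable translates of a subsequence of the
$G_n$ form a nested family with union $\Z^d$.
\end{thm}

\proof
Since $\K=\Q$, Lemma~\ref{rational} lets us replace the finite fixed weights of $H$
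by gadgets of bounded size with weights $-1$ and $-q$. These gadgets are planar
when $d=2$. The resulting graph $H'$ still has partition function $F$.

Apply Lemma~\ref{double} to every edge of fixed weight $-1$. This writes
$\langle F\rangle$ as a linear combination of numbers $\langle Z_{H''}\rangle$,
where in $H''$ each such edge has become a single or double edge of variable
weight. By Proposition~\ref{layout}, each $H''$ fits in $\Lambda_n$. Its auxiliary
weights are $\infty$, $-q$, or variables.

Now apply Lemma~\ref{split} to every auxiliary edge, with $h$ the length of its path
in the drawing. The edge is either deleted, or replaced by one of its three
available paths with all weights variable. Altogether we obtain
\[
\langle F\rangle=\sum_Gc_G\,\langle Z_G\rangle,\qquad\sum_G|c_G|\le C^N,
\]
where the $G$ are subgraphs of $\Lambda_n$ containing all the blocks, and all their
weights are variable. By \eqref{Flarge}, one of them satisfies the required lower
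bound. The upper bound is Proposition~\ref{upper}, which also covers the Betti
numbers.

For variable $q$, start from the graph $H'$ constructed for $q=3$, and read its
weights $-3$ as $-q$. Add a disjoint $K_3$, or a disjoint $K_4$, with weights $-1$.
This multiplies the partition function by $q(q-1)(q-2)$, or by
$q(q-1)(q-2)(q-3)$. The first hypersurface complement is the disjoint union of the
second and of the slice $\{q=3,\ F\ne0\}$. So one of the two complements has
$|\chi_c|\ge|\langle F\rangle|/2$. The relations of Lemmas~\ref{split}
and~\ref{double} hold for all $q\ne0$, with coefficients independent of $q$, and
every partition function vanishes at $q=0$. We can therefore integrate them over
$q$ and conclude as before.

Finally, $G_n$ contains a full box of side $K$, which tends to infinity with $n$.
Center this box at the origin. Passing to a subsequence, we can make it contain
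the preceding graph.
\endproof

\subsection{Exponential and factorial growth}

\begin{cor}\label{dichotomy}
Let $\mathcal G$ be a minor-closed family of graphs and let
$q\in\R\smallsetminus\{0,1,2\}$. If $\mathcal G$ omits some planar simple graph,
then $\mu_q(G)\le C^{\#E(G)}$ on $\mathcal G$, for a constant $C$. Otherwise
\[
\limsup_{G\in\mathcal G,\ \#E(G)\to\infty}\ \frac{\log\mu_q(G)}{\#E(G)\log\#E(G)}=1 .
\]
The same alternative holds for $|\chi_c(\cZ_{G,3}(\R))|$ and for
$|\chi_c(\cZ_G(\R))|$.
\end{cor}

\proof
A minor-closed family that omits a planar graph has bounded treewidth \cite{RS},
and Proposition~\ref{upper} applies. Otherwise the family contains all finite
subgraphs of $\Z^2$, and we use Theorems~\ref{mainbox} and~\ref{mainreal}.
\endproof

\begin{rem}{\rm
The exponent $1$ describes the maximal growth on the lattice, and is not shared by
every approximating sequence. Let $q$ be as in Theorem~\ref{mainreal}, and fill
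$\Lambda_n$ with disjoint translates of $G_{n'}$, where $n'=\lfloor n^\gamma\rfloor$
and $0<\gamma<1$. Only $o(N)$ edges are missing. Since $\langle Z\rangle$ is
multiplicative on disjoint unions for fixed $q$, the real zeros have
$\log|\chi_c|\sim\gamma N\log N$. Thus, unlike the free energy, the growth exponent
is sensitive to the removal of $o(N)$ edges.}
\end{rem}

\subsection{Decision complexity}

The decision complexity $C(X)$ of a semialgebraic set $X\subseteq\R^N$ is the least
size of an algebraic circuit, with real constants and sign tests, that decides
membership in $X$. Yao's bound \cite{Yao}, in the form recalled in
\cite[\S7.1]{AM}, is
\[
C(X)\ge\tfrac13\big(\log_3|\chi_c(X)|-N-4\big).
\]
When $\chi_c$ grows exponentially, this bound is at most linear in $N$. On lattices
it is superlinear.

\begin{cor}
Under the hypotheses of Theorem~\ref{mainbox}, the decision complexity of
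$\cZ_{\Lambda_n,q}(\R)$ is $\Omega(N\log N)$.
\end{cor}

\proof
Replacing some inputs by constants turns a circuit for $\cZ_{\Lambda_n,q}(\R)$ into
one for the slice $X_n$.
\endproof

We do not know the growth of $\chi_c(\cZ_{\Lambda_n,q}(\R))$ when no edge is removed
and no weight is fixed, nor whether Theorem~\ref{mainreal} extends to the other
values of $q$. The planar Ising model is left out of Theorem~\ref{mainbox} because
the planar link of Proposition~\ref{link} degenerates at $q=2$. It would be
interesting to know whether its free fermion structure lowers the exponent.

\end{document}
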